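\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\EEE}{\mathscr{E}}
\newcommand{\VVV}{\mathscr{V}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\theenumi}{\roman{enumi}}

\numberwithin{equation}{subsection}
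\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[subsection]{Question}
\newtheorem{example}[subsection]{Example}

\title[Quasisimple groups: actions and fields of definition]
{Finite quasisimple groups on rationally connected threefolds:
actions and fields of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to birational equivalence, all faithful actions of finite
quasi-simple non-simple groups other than $2.\Alt_5$ on complex rationally
connected threefolds. For every field of characteristic zero, we then find all
finite quasi-simple groups that act faithfully on a rationally connected
threefold over that field.
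\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A finite subgroup of the space Cremona group $\Cr_3(\CC)$ acts regularly on some
rational threefold. The equivariant Minimal Model Program treats all rationally
connected threefolds alike, so they form the natural setting for the study of
such subgroups. The best understood groups are the \emph{quasi-simple} ones,
that is, the perfect central extensions of non-abelian simple groups. The next
theorem is due to Prokhorov in the simple case, and to Blanc, Cheltsov, Duncan
and Prokhorov in general.

\begin{theorem}[{\cite[Theorem~1.5]{Pro12}, \cite[Theorem~1.5]{BCDP}}]
\label{th:known}
A finite quasi-simple group acting faithfully on a complex rationally connected
threefold is one of
\begin{gather*}
\Alt_5,\ \PSL_2(\bF_7),\ \Alt_6,\ \Alt_7,\ \SL_2(\bF_8),\ \PSL_2(\bF_{11}),\ \PSp_4(\bF_3),\\
2.\Alt_5,\ \SL_2(\bF_7),\ 2.\Alt_6,\ 3.\Alt_6,\ 6.\Alt_6.
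\end{gather*}
All of them occur, except perhaps $2.\Alt_6$ and $6.\Alt_6$.
\end{theorem}

Besides these two cases, \cite{BCDP} leaves open whether $\SL_2(\bF_7)$ embeds
in $\Cr_3(\CC)$. These problems are instances of a finer one. Call two actions
\emph{equivalent} if a birational map conjugates one group of automorphisms onto
the other.

\begin{question}
What are the actions of these groups up to equivalence? Over which fields does
an action exist?
\end{question}

For the last four simple groups in the list, the complex actions are described
in \cite{Pro12} and \cite[Theorem~4.3]{BCDP}. Similar classifications were
recently obtained for several almost simple groups \cite{Fue} and for
$(\ZZ/4)^4$ \cite{Log}. The finite non-abelian simple subgroups of $\Cr_3(\RR)$
were found in \cite{CPP}. We answer the first question for all non-simple groups
except $2.\Alt_5$, and the second one for all groups.

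\begin{theorem}\label{th:main}
Let $G\not\simeq 2.\Alt_5$ be a finite quasi-simple non-simple group. Up to
equivalence, the faithful actions of such groups on complex rationally connected
threefolds are the following:
\begin{enumerate}
\item $G=3.\Alt_6$ acts on $\PP^3$, $Z_1$, $Z_2$, $Z_3$ or $Z_{4,\lambda}$ as in
Example~\ref{ex:3A6};
\item $G=\SL_2(\bF_7)$ acts on $X_4$ or $X_6$ as in Example~\ref{ex:SL27};
\item $G=\SL_2(\bF_7)$ or $2.\Alt_6$ acts on a conic bundle $X_q$ as in
Example~\ref{ex:conic}.
\end{enumerate}
The actions on $X_q$ and $X_{q'}$ are equivalent if and only if $q$ and $q'$ are
isometric, and there are no other equivalences in this list. The only rational
threefold in the list is $\PP^3$.
\end{theorem}

In particular, $\Cr_3(\CC)$ contains a single conjugacy class of subgroups
$3.\Alt_6$, and it is linear. One also reads off the answers to the questions of
\cite{BCDP}: the group $6.\Alt_6$ does not act, while $2.\Alt_6$ and
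$\SL_2(\bF_7)$ act, but only on non-rational threefolds.

A threefold over a field $k$ is called rationally connected if it is
geometrically integral and becomes rationally connected over $\bar k$.

\begin{theorem}\label{th:fields}
Let $k$ be a field of characteristic zero. A finite quasi-simple group acts
faithfully by $k$-automorphisms on a rationally connected threefold over $k$ if
and only if it appears below and $k$ satisfies the corresponding condition.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
$\Alt_5$, $\PSL_2(\bF_7)$, $\Alt_6$, $\Alt_7$ & no condition\\
$\SL_2(\bF_8)$ & $\zeta_7+\zeta_7^{-1}\in k$\\
$\PSL_2(\bF_{11})$ & $\sqrt{-11}\in k$\\
$\PSp_4(\bF_3)$ & $\sqrt{-3}\in k$\\
\hline
$\SL_2(\bF_7)$ & $\sqrt{-7}\in k$\\
$3.\Alt_6$ & $\sqrt{-3},\sqrt5\in k$\\
$2.\Alt_6$ & $\sqrt{-3},\sqrt5,\sqrt2\in k$\\
$2.\Alt_5$ & $\sqrt5\in k$, or $-1$ is a sum of two squares in $k(\sqrt5)$\\
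\hline
\end{tabular}
\end{center}
\end{theorem}

Thus exactly four quasi-simple groups act over $\QQ$, and exactly six over
$\RR$. We do not classify the actions of $2.\Alt_5$, and we do not determine all
fields $k$ for which this group embeds in $\Cr_3(k)$.

We run the Minimal Model Program on the quotient by the center. This quotient
has a non-trivial Amitsur subgroup, which leaves very few outcomes. The
invariant was applied to conic bundles in \cite[\S\S6--7]{BCDP}, and a related
fixed point obstruction appears in \cite{Pro17}. To recover the threefold from
its quotient we must bound the branch divisor. The main step is to show that, on
a Fano model, the center acts non-trivially on anticanonical sections
(Propositions~\ref{prop:nonvan2} and~\ref{prop:nonvan3}).

Here are the actions. The threefolds $\PP^3$, $Z_1$, $Z_2$, $Z_3$, $X_4$, $X_6$
come from \cite[Examples~1.6, 1.7]{BCDP}.

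\begin{example}\label{ex:3A6}
Let $3.\Alt_6$ act irreducibly on the variables $x_1,x_2,x_3$ of weight one, and
trivially on $t$ and $w$. Let $\phi_6$ and $\phi_{12}$ be algebraically
independent invariants of degrees $6$ and $12$. The group acts faithfully on
$\PP^3$ with coordinates $x_1,x_2,x_3,t$, and on the Fano threefolds
\begin{align*}
Z_1&=\{w^2=t^3+\phi_6\}\subset\PP(1,1,1,2,3),\\
Z_2&=\{w^2=t^6+\phi_6\}\subset\PP(1,1,1,1,3),\\
Z_3&=\{w^3=t^3+\phi_6\}\subset\PP(1,1,1,2,2),\\
Z_{4,\lambda}&=\{w^2=t^3+\phi_{12}+\lambda\phi_6^2\}\subset\PP(1,1,1,4,6),
\qquad\lambda\in\CC.
\end{align*}
Each of them has a fixed point, given by $x_1=x_2=x_3=0$.
\end{example}

\begin{example}\label{ex:SL27}
An irreducible four-dimensional representation of $\SL_2(\bF_7)$ has invariants
$\psi_4$ and $\psi_6$ of degrees $4$ and $6$, unique up to scaling. They give
smooth Fano threefolds
\[
X_4=\{y^4=\psi_4\}\subset\PP^4,\qquad X_6=\{y^2=\psi_6\}\subset\PP(1,1,1,1,3).
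\]
\end{example}

\begin{example}\label{ex:conic}
Let $G=\SL_2(\bF_7)$ or $2.\Alt_6$, with central involution $z$. The group
$G/\langle z\rangle$ acts on $\PP^2$, and in the first case also on a del Pezzo
surface of degree $2$. Let $S$ be one of these surfaces and put $\KK=\CC(S)$. By
Lemma~\ref{lem:module}, there is a unique two-dimensional $\KK$-vector space
$\VVV$ with a semilinear action of $G$ in which $z=-1$. The $G$-invariant
quadratic forms on $\VVV$ form a three-dimensional space over $\KK^G$. Every
non-zero such form $q$ defines a smooth conic
\[
\{w^2=q(v)\}\subset\PP(\KK\oplus\VVV).
\]
It is the generic fibre of a rationally connected threefold $X_q\to S$ with a
faithful action of $G$. Two forms are \emph{isometric} if they are defined over
the same surface and differ by a $G$-automorphism of $\VVV$ that is either
$\KK$-linear or, in degree $2$, semilinear for the Geiser involution.
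\end{example}

\section{Preliminaries}

\subsection{Notation}
Until Section~\ref{sec:fields} we work over $\CC$. Unless stated otherwise, $G$
is one of $\SL_2(\bF_7)$, $2.\Alt_6$, $3.\Alt_6$. We use the following notation.
\begin{itemize}
\item $z$ generates the center of $G$, its order is $p$, and
$\bar G=G/\langle z\rangle$.
\item A representation or a linearized sheaf is \emph{twisted} if $z$ acts on it
by a scalar different from $1$.
\item $\omega=e^{2\pi i/3}$, and $Q_8$, $Q_{16}$ are the quaternion groups.
\item A \emph{half-point} is a singularity of type $\frac12(1,1,1)$.
\item A \emph{$G$-model} is a projective terminal threefold with an action of $G$
whose invariant Weil divisors are $\QQ$-Cartier. It is \emph{$G\QQ$-Fano} if $-K$
is ample and $\Cl^G$ has rank one.
\end{itemize}
See \cite{Pro21} for the equivariant Minimal Model Program.

The twisted irreducible representations have dimensions $4,6,8$ for
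$\SL_2(\bF_7)$, dimensions $4,8,10$ for $2.\Alt_6$, and dimensions $3,6,9,15$ for
$3.\Alt_6$. None has a quadratic invariant, and the four-dimensional ones of
$2.\Alt_6$ have no invariants of degree less than $8$. The ternary invariants of
$\PSL_2(\bF_7)$ are generated in degrees $4,6,14,21$, and those of $3.\Alt_6$ in
degrees $6,12,30,45$. The possible choices of representation in
Examples~\ref{ex:3A6}--\ref{ex:conic} differ by automorphisms of $G$. For these
and other facts on the groups, see \cite{Atlas} and the tables of \cite{BCDP}.

\begin{theorem}[{\cite[\S\S2--3]{BCDP}}]\label{th:BCDP}
Let $G$ act faithfully on a threefold $X$.
\begin{enumerate}
\item If $X$ is terminal and $G$ fixes a point, then $G=3.\Alt_6$, and the point
is smooth or a half-point.
\item If $X$ is a canonical Gorenstein Fano threefold, then either $|-K_X|$ embeds
it as an intersection of quadrics, or it is one of $X_4$, $X_6$, $Z_1$, $Z_2$. In
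particular, $z$ acts non-trivially on $H^0(X,-K_X)$.
\item If $X$ is a Gorenstein $G\QQ$-Fano threefold, then $\Pic(X)=\ZZ K_X$, unless
$G=3.\Alt_6$ and $X$ is $\PP^3$ or $Z_1$.
\end{enumerate}
Moreover, a K3 surface with Du Val singularities and a faithful action of
$\bar G$ is smooth.
\end{theorem}

\subsection{Rational surfaces}\label{ss:surfaces}
The group $G$ acts trivially on rational curves. By \cite{DI}, it acts faithfully
on no rational surface. Every faithful action of $\bar G$ on a rational surface
is equivalent to one on $S=\PP^2$ or, for $\PSL_2(\bF_7)$, on the double plane $S$
branched in the Klein quartic.

We call an action on a threefold \emph{fibred} if there is an equivariant dominant
rational map to a surface whose general fibre is an irreducible rational curve. If
a faithful action of $G$ on a rationally connected threefold is not fibred, then
every $G$-Mori fibre space equivalent to it is $G\QQ$-Fano.

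The stabilizer of a point of $\PP^2$ has order at most $8$ or is dihedral of order
$10$. So all orbits in $S$ have length at least $21$. For $\Alt_6$ they have length
at least $45$, or length $36$ and non-abelian stabilizer. By the Noether--Fano
inequality, all equivalences between the surfaces $S$ are biregular. The
normalizer of $\bar G$ in $\Aut(S)$ is $\bar G$ for the planes, and
$\bar G\times\mumu_2$ for the double plane. Every subgroup $\mumu_2^2\subset\bar G$
fixes a point of $S$: it is diagonal on $\PP^2$, and it acts trivially on the fibre
of $\OOO(2)$ at a coordinate point.

Let $\Delta\equiv-cK_S$ be a reduced invariant curve, and put $e=K_S^2$. Let $m_i$
be its multiplicities, including those at infinitely near points. Since $\Delta$
has at most $ec$ components, the genus formula gives
\begin{equation}\label{eq:mult}
\sum m_i(m_i-1)\le ec(c+1),\qquad 21\,m_i(m_i-1)\le ec(c+1).
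\end{equation}
For $\Alt_6$ we have $c\ge2$, and it follows that $m_i\le c$.

Finally, every reduced $\Alt_6$-invariant plane curve of degree at most $12$ is
smooth or nodal. Indeed, intersection with a general polar gives
$\sum(\mu_P+m_P-1)\le132$, where $\mu_P$ is the Milnor number. So a singular point
is a node, or a cusp in an orbit of length $36$. The stabilizer of a cusp preserves
a tangent direction and is therefore abelian, which excludes the second case.

\subsection{Riemann--Roch}\label{ss:RR}
Let $X$ be a terminal Fano threefold, and let $r_Q$ be the indices of the points
$Q$ of its basket. By \cite{Kaw92,IJL} and \cite{Reid}, for every $\QQ$-Cartier
Weil divisor $A$ we have
\begin{gather}
0<-K_X\cdot c_2=24-\sum(r_Q-1/r_Q),\label{eq:c2}\\
\chi(A)=1+\tfrac1{12}A(A-K_X)(2A-K_X)+\tfrac1{12}A\cdot c_2+\sum c_Q(A).\label{eq:RR}
\end{gather}
Locally $A$ is a multiple of $K_X$ \cite[Corollary~5.2]{Kaw88}. The term $c_Q(A)$
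vanishes if $A$ is Cartier at $Q$. Otherwise it is $-\frac18$ for $r_Q=2$, and
$\{c_Q(A),c_Q(-A)\}=\{-\frac19,-\frac29\}$ for $r_Q=3$. The group $\Pic(X)$ is
torsion free. If $T\in\Cl(X)$ has order two, then $\chi(T)=0$, which gives
\begin{equation}\label{eq:torsion}
\sum_{T\text{ not Cartier at }Q}r_Q=16.
\end{equation}
Put $v=(-K_X)^3$. If the basket consists of $N$, $N_3$, $N_4$ points of indices
$2$, $3$, $4$, then
\begin{equation}\label{eq:h0}
h^0(-K_X)=\tfrac12v+3-\tfrac14N-\tfrac13N_3-\tfrac38N_4.
\end{equation}
If $N_3=N_4=0$, then $N\le15$ and $h^0(-2K_X)=\frac52v+5-\frac14N$.

For a point $P\in X$ of index $r$, we write $X^\sharp$ for the index one cover and
$T^\sharp$ for its tangent space. If $X^\sharp$ is singular, $\phi$ denotes its
equation in $T^\sharp\simeq\CC^4$.

\begin{lemma}[{cf.\ \cite[Lemma~6.1]{Pro12}}]\label{lem:local}
Let $G$ act non-trivially on a terminal Fano threefold. Let $P$ be a point of index
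$r>1$ whose orbit has length $n>1$. Then $z$ fixes $P$. We have $n\in\{6,10,15\}$
if $\bar G=\Alt_6$, and $n\in\{7,8,14\}$ otherwise.
\begin{enumerate}
\item If $n=10$, then $G=3.\Alt_6$ and the action is faithful.
\item If $n=8$, then $P$ is a half-point. For a faithful action, the lifts of $z$ to
$T^\sharp$ are the scalars $\pm i$.
\item If $p=3$, then $r=2$, and $z$ has a lift that is a scalar of order dividing
$3$. Either $P$ is a half-point, or $n=6$ and $X^\sharp$ is an ordinary double point.
\item If $p=2$, the action is faithful and $n\ne8$, then $z$ has a lift that changes
the signs of two coordinates $x_1,x_2$ and fixes the others. Either $r=2$ and the
other lift is the reflection in $x_3$, or $P$ has type $\frac13(1,1,2)$ and $n\le7$,
or $P$ has type $\frac14(1,1,3)$ and $n=6$. The element $z$ fixes a surface through
$P$ if and only if $r$ is even.
\end{enumerate}
\end{lemma}

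\begin{proof}
By \eqref{eq:c2} we have $n\le15$. So the stabilizer $G_P$ contains $z$. Its image in
$\bar G$ is $\Alt_5$, $\mumu_3^2\rtimes\mumu_4$, $\Sym_4$ for $n=6,10,15$, and
$\Sym_4$, $\mumu_7\rtimes\mumu_3$, $\Alt_4$ for $n=7,8,14$. Again by \eqref{eq:c2},
either $P$ is a cyclic quotient singularity with $n(r-1/r)<24$, or $n\le7$ and its
basket consists of two half-points. In the second case $\mumu_2$ acts with weights
$(1,1,1,0)$, and $\phi$ is invariant and contains $x_4^2$.

The group of all lifts of $G_P$ acts on the fibre of $\omega_{X^\sharp}$ by a character
that is faithful on $\mumu_r$. Hence $[G_P,G_P]$ lifts isomorphically, and both
$\mumu_r$ and the lifts of $z$ are central.

The non-trivial characters of $\mumu_3^2$ form $\mumu_4$-orbits of length four, so
$\mumu_3^2$ cannot lift to a half-point. This proves (i). In (ii), and in (iii) when
$X^\sharp$ is smooth, the representation $T^\sharp$ is irreducible, and Schur's lemma
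applies. If $X^\sharp$ is singular in (iii), then $\Alt_5$ acts irreducibly on
$x_1,x_2,x_3$. The equation $\phi$ has no cubic terms in these three variables. Since
it defines a cDV point, it contains their invariant quadratic form. So $X^\sharp$ is a
node, and the lift of $z$ of order dividing $3$ is scalar because $\phi$ is
semi-invariant.

In (iv), the group $[G_P,G_P]$ contains $Q_8$ with center $\langle z\rangle$. The
two-dimensional representation of $Q_8$ occurs once in $T^\sharp$, inside an
eigenspace of $\mumu_r$. The assertions follow.
\end{proof}

\subsection{The Lefschetz formula}\label{ss:Lef}
Near a Gorenstein terminal point, the fixed locus of an automorphism of finite order
is a linear space or a hypersurface in one. So it has pure dimension. In particular,
\emph{a curve component and a surface component of the fixed locus can meet only at
non-Gorenstein points.}

Let $X$ be a $G\QQ$-Fano threefold with a faithful action, all of whose points have
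index at most two. Let $f(m)$ be the alternating sum of the traces of $z^*$ on
$H^i(X,-mK_X)$. Then $f(0)=1$, only $H^0$ contributes for $m\ge0$, and
$f(-1-m)=-\overline{f(m)}$ by Serre duality. We claim that, up to a function of period
$p$,
\begin{multline}\label{eq:Lef}
f(m)=\sum_D\frac{\lambda^{-m}}{2(1-\lambda)}
\Big(m(m+1)K_X^2D+m\,\frac{1+\lambda}{1-\lambda}\,K_XD^2\Big)\\
-\sum_C\frac{m(\lambda_1\lambda_2)^{-m}K_X\cdot C}{(1-\lambda_1)(1-\lambda_2)}
+\frac12\sum_{P,\gamma}\frac{\det(\gamma)^{-m}}{\det(1-\gamma)}.
\end{multline}
Here $D$ is the union of the fixed surfaces with conormal eigenvalue $\lambda$, and $C$
runs over the curve components of the fixed locus, with conormal eigenvalues
$\lambda_1,\lambda_2$. The last sum is over non-Gorenstein points $P$ and lifts
$\gamma$ of $z$ with $\gamma^p\ne1$. Determinants are taken on $(T^\sharp)^\vee$, or on
the virtual space $(T^\sharp)^\vee-\CC\phi$ if $X^\sharp$ is singular.

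To see this, glue the index one covers into a stack. It is a local complete
intersection, equivariantly embedded in a weighted projective stack. The virtual
Kawasaki formula \cite{Ton} expresses $f(m)$ as a sum, over the fixed components $F$ of
the lifts of $z$, of the usual integrals
\[
\int_{[F]^{\mathrm{vir}}}\operatorname{td}(F)\,e^{-mK_X}
\prod_j\frac{\lambda_j^{-m}}{1-\lambda_je^{-\nu_j}}.
\]
The tangent and normal bundles are virtual, and the $\nu_j$ are the Chern roots of the
latter. A component of positive dimension meets the smooth locus, so its virtual class
is its fundamental class. Expanding, with $c_1(F)+\sum\nu_j=-K_X$, we get the first two
sums and terms of period $p$. An isolated fixed point of a lift with $\gamma^p=1$ also
gives a term of period $p$. The other lifts give the last sum.

\medskip
The next lemma is Alexeev's method \cite{Ale}, used as in \cite[Lemma~6.6]{Pro12}. It
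holds for any finite group and any field of characteristic zero.

\begin{lemma}\label{lem:Alexeev}
Let $X$ be a $G$-model, and let $W\subset H^0(X,-K_X)$ be an invariant subspace with
$\dim W\ge2$. Then one of the following holds.
\begin{enumerate}
\item $X$ is $G$-birational to a $G$-Mori fibre space $X'$ such that
$W\subset H^0(X',-K_{X'})$ and $|W|$ has a fixed component on $X'$.
\item The system $|W|$ is mobile and $(X,|W|)$ is canonical. Moreover, $X$ is
$G$-birational to a Gorenstein $G$-model $\hat X$ with
$W\subset H^0(\hat X,-K_{\hat X})$, on which the base locus of $|W|$ consists of
finitely many smooth points of multiplicity one.
\end{enumerate}
\end{lemma}

\begin{proof}
Resolve the mobile part $\MMM$ of $|W|$ and run the equivariant $(K+\MMM)$-MMP over
$X$. We get a terminal pair $(\hat X,\MMM)$ with $K_{\hat X}+\MMM+\Delta\sim0$, and
$\Delta\ge0$ by the negativity lemma. If $\Delta=0$, then (ii) holds by
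\cite[Lemma~1.22]{Ale}. Otherwise the absolute $(K+\MMM)$-MMP ends with a Mori fibre
space on which $\Delta$ is relatively ample.
\end{proof}

\section{Amitsur subgroup and quotients}

\subsection{Twisted classes}\label{ss:twisted}
For the moment let $G$ be any finite perfect group, and let $z$ be a central element of
prime order $p$. Let $Y$ be a $G$-model on which $z$ acts trivially. Denote by
$\Lambda(Y)\subset\Cl(Y)^G$ the group of $G$-linearizable divisorial sheaves.
Linearizations are unique, so the action of $z$ gives a homomorphism
\[
\delta\colon\Lambda(Y)\to\ZZ/p\ZZ,\qquad\delta(K_Y)=0.
\]
It describes the part of the Amitsur subgroup of \cite[\S6]{BCDP} that comes from the
extension $G$.

We call $Y$ a \emph{quotient model} if it is $G$-birational to $X/\langle z\rangle$ for
a faithful action on a rationally connected threefold $X$. Then $\delta\ne0$. Indeed,
the normalization of $Y$ in $\CC(X)$ is a cyclic cover, and the dual of a non-trivial
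eigensheaf is a twisted class $L$. For $p=2$ the branch divisor $B$ satisfies $B\sim2L$.

\begin{lemma}\label{lem:fixed}
For every point $P$ of a quotient model, $z\notin[G_P,G_P]$.
\end{lemma}

\begin{proof}
Some $L+mK_Y$ is Cartier at $P$. Its fibre is a character of $G_P$ that is non-trivial
on $z$.
\end{proof}

Thus, for our groups and for $2.\Alt_5$, no subgroup $\mumu_p^2\subset\bar G$ fixes a
point of a quotient model.

\begin{lemma}\label{lem:Theta}
Let $X$ be a rationally connected $G$-model with a faithful action, and let
$W\subset H^0(X,-K_X)$ be a non-zero twisted subrepresentation. Then $X$ has a quotient
model $Y$ that is a $\bar G$-Mori fibre space and has the following properties.
\begin{enumerate}
\item Every non-zero $s\in W$ defines an effective divisor $\Theta_s\sim_\QQ-K_Y$ with
coefficients in $\frac1p\ZZ$. Its fractional part is supported exactly on the branch
divisor, and $\Theta_s-\Theta_{s'}=\dv(s/s')$.
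\item If $Y$ is a conic bundle and $C\subset X$ is the strict preimage of its general
fibre, then $-K_X\cdot C\le2p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $Y_0=X/\langle z\rangle$ is klt. Let $\nu\colon Y_1\to Y_0$ be a relative
minimal model of an equivariant resolution. It is a $G$-model, and $\nu$ extracts only
divisors of non-positive discrepancy. Let $Y$ be an output of the equivariant MMP for
$Y_1$.

The section $s^p$ descends to a section of $-pK_{Y_0}$, which is regular by the Hurwitz
formula. It stays regular on $Y_1$, and hence on $Y$. Let $p\Theta_s$ be its divisor. We
can write $s=u\theta$, where $\theta$ is a rational section of $-K_Y$ and $u$ is a Kummer
generator of $\CC(X)/\CC(Y)$. This gives (i).

The map $Y\dashrightarrow Y_1$ is an isomorphism near a general fibre $\ell$. If $B_0$ is
the branch divisor on $Y_0$, then $\nu^*(K_{Y_0}+\frac{p-1}pB_0)-K_{Y_1}$ is effective. So
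$-K_X\cdot C\le-pK_Y\cdot\ell=2p$.
\end{proof}

\begin{proposition}\label{prop:quot3}
If $p=3$, then no quotient model is $G\QQ$-Fano.
\end{proposition}

\begin{proof}
Let $Y$ be one. By Lemmas~\ref{lem:local} and~\ref{lem:fixed}, its basket consists of
$N\in\{0,6,12,15\}$ half-points, coming from orbits of length $6$ or $15$. By
\eqref{eq:torsion}, the group $\Lambda(Y)$ is torsion free, hence cyclic. Since
$\delta\ne0$, we have $-K_Y\sim3A$ with $A\in\Lambda(Y)$. By \eqref{eq:RR}, the equality
$\chi(-A)=0$ reads $A^3=2-N/2$. So $N=0$ and $A^3=2$. Then $A$ generates $\Lambda(Y)$, and
$H^0(Y,A)$ is a twisted representation of dimension $5$. There is none.
\end{proof}

\begin{proposition}\label{prop:quot2}
Let $p=2$, and let $Y$ be a $G\QQ$-Fano quotient model. Then $Y$ is the projectivization
of a twisted four-dimensional representation, or $G=\SL_2(\bF_7)$ and $Y$ is the double
solid $w^2=\psi_4$.
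\end{proposition}

\begin{proof}
Suppose first that $\Lambda(Y)=\ZZ A$ with $A$ ample. Then $A$ is twisted, so $-K_Y$ is an
even multiple of $A$. By Lemmas~\ref{lem:local} and~\ref{lem:fixed}, all points of $Y$ have
index at most two. Hence $Y$ is Gorenstein.

Assume that $Y\not\simeq\PP^3$. Then $Y$ is a del Pezzo threefold of degree $d=A^3\le7$;
see \cite{Fuj90,Pro13}. Since $h^0(A)=d+2$ is even, $d\in\{2,4,6\}$. If $d=6$, then
$\Pic(Y)$ has rank $2$ or $3$, and $G$ acts on it trivially, which is impossible. If $d=4$,
then $G$ acts trivially on the pencil of quadrics through $Y$, but there is no invariant
quadric. If $d=2$, then $Y$ is a double solid branched in an invariant quartic, as claimed.

Now suppose that $\Lambda(Y)$ contains a non-zero torsion class $T$. By the same lemmas and
\eqref{eq:torsion}, we have $G=\SL_2(\bF_7)$ and $2T\sim0$. The non-Gorenstein points form
one orbit of eight half-points, at which $T$ is not Cartier. Then $\chi(L)-\chi(L+T)=\pm1$
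by \eqref{eq:RR}. Twisted classes have even Euler characteristic, so $T$ is twisted.

Hence $G$ acts faithfully on the double cover $Y'$ defined by $T$. It is a Gorenstein
$G\QQ$-Fano threefold on which $z$ fixes exactly eight points. Let $H^\pm$ be the
eigenspaces of $z$ in $H^0(Y',-K_{Y'})$. By \eqref{eq:RR}, $\dim H^-=\dim H^++1$. By
Theorem~\ref{th:BCDP}, $Y'$ is an intersection of quadrics with $\Pic(Y')=\ZZ K_{Y'}$. It is
smoothable \cite{Nam}, so its genus is between $5$ and $12$. Thus $\dim H^-$ is $4$ or $6$.

All sections in $H^+$ vanish at the eight points. So evaluation at one of them gives a
one-dimensional quotient of $H^-$ as a representation of $\mumu_7\rtimes\mumu_3$. This
excludes $\dim H^-=6$, where elements of order $7$ have no eigenvalue $1$. So
$Y'\subset\PP^6$ is cut out by a three-dimensional representation
$I\subset S^2H^+\oplus S^2H^-$. The plane on which $H^-$ vanishes is disjoint from $Y'$, so
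$I$ embeds in $S^2H^+$. The latter is trivial or irreducible of dimension $6$. So $I$ is
trivial, and its projection to $S^2H^-$ is zero. Then $Y'$ contains the $\PP^3$ on which
$H^+$ vanishes, which is absurd.
\end{proof}

\section{Conic bundles}

Let $S$ be one of the surfaces of \ref{ss:surfaces}, and put $\KK=\CC(S)$. Up to
equivalence, a faithful fibred action on a rationally connected threefold is given by a
conic over such a field $\KK$ with a faithful semilinear action of $G$.

\begin{lemma}\label{lem:fibred3}
For $G=3.\Alt_6$, every such action is equivalent to the one on $\PP^3$.
\end{lemma}

\begin{proof}
The two fixed points of $z$ on the conic have different tangent eigenvalues. So each is
rational and $G$-invariant. Thus the function field is $\KK(u)$, where $\KK u$ is a twisted
semilinear representation. Replacing $u$ by $u^{-1}$ if necessary, we may assume that $z$
acts on $u$ as it does on $x_1$. By Hilbert's Theorem~90, $\KK u\simeq\KK x_1$. So
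$\KK(u)\simeq\CC(x_1,x_2,x_3)$.
\end{proof}

In the rest of this section $p=2$.

\begin{lemma}\label{lem:module}
There is a unique irreducible twisted semilinear representation $\VVV$ of $G$ over $\KK$,
and $\dim_\KK\VVV=2$. The faithful fibred actions on rationally connected threefolds are
exactly those of Example~\ref{ex:conic}.
\end{lemma}

\begin{proof}
Twisted semilinear representations are the modules over the crossed product of $\KK/\KK^G$
defined by the extension $G\to\bar G$. This algebra is central simple, so every module is a
multiple of one module $\VVV$. Taking $\KK\otimes U$ for all twisted linear representations
$U$, we see that $\dim_\KK\VVV$ divides $2$. If it were $1$, then $\VVV$ would extend to a
twisted line bundle on $S$. Its fibre at a fixed point of $\mumu_2^2$ would be a character of
$Q_8$ that is non-trivial on $z$, and there is none.

By Hilbert's Theorem~90, the invariant quadratic forms span $S^2\VVV^\vee$. A non-zero one is
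non-degenerate, since $\VVV$ is irreducible. This justifies Example~\ref{ex:conic}.

Conversely, embed a conic with a faithful semilinear action anticanonically. The eigenspaces of
$z$ in the ambient vector space are $\KK$ and $\VVV$. By Hilbert's Theorem~90, both a coordinate
$w$ on the first one and the equation can be chosen invariant. The equation is then $w^2=q(v)$.
\end{proof}

\begin{lemma}\label{lem:disc}
Let $\Delta\subset S$ be the ramification curve of the Brauer class of the conic $w^2=q(v)$.
Then $\Delta\equiv-cK_S$ with $c\ge4$.
\end{lemma}

\begin{proof}
Suppose that $c<4$. From the degrees of the invariants, $\Delta$ is contained in the invariant
sextic if $\bar G=\Alt_6$. For $\PSL_2(\bF_7)$, it is contained in the union of the Klein quartic
and its Hessian, or in the ramification curve of the double plane. Each of these four curves is
smooth, and every involution of $\bar G$ fixes a point on it. Such a point is not singular on
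$\Delta$, because the quartic meets its Hessian in an orbit with stabilizer $\mumu_7$.

Let $f\in\KK^G$ be the discriminant of $q$ in an invariant basis of $\bigwedge^2\VVV$. Let
$\Gamma$ be the sum of the prime divisors along which $f$ has odd order. We claim that no
involution $\iota\in\bar G$ preserves a component $\Gamma_1$ of $\Gamma$.

Suppose that it does. Then $\iota$ acts non-trivially on $\Gamma_1$, since otherwise invariant
functions would have even order along $\Gamma_1$. Let $R$ be the local ring of $\Gamma_1$, with
uniformizer $\pi$. We have $q\simeq\langle a,\pi b\rangle$ for some units $a,b$. The quotient
\[
\{v\mid q(v)\in R\}/\{v\mid q(v)\in\pi R\}
\]
is a line over $\CC(\Gamma_1)$ with the form $\langle\bar a\rangle$. Its vectors of length one
form the double cover of $\Gamma_1$ given by $\sqrt{\bar a}$, which is the residue of our Brauer
class. A lift $\tilde\iota\in G$ acts on this cover, and $\tilde\iota^2=z$ is the deck
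involution. So the cover is irreducible, and it is ramified over the fixed points of $\iota$. The
first property gives $\Gamma_1\subset\Delta$. The second is then impossible, because the residue
is unramified at smooth points of $\Delta$ \cite{AM}. The claim is proved.

Therefore a Sylow $2$-subgroup of $\bar G$, which has order $8$, permutes the components of
$\Gamma$ freely. Let $H$ be the class of a line, or its pull-back to the double plane. Then
$\Gamma\cdot H$ is divisible by $8$, so $\Gamma\sim4nH$ for an integer $n$. Write
$\dv(f)=\Gamma-2\Xi$. The divisor $\Xi\sim2nH$ is invariant.

Take a point fixed by $E=\mumu_2^2$, with local coordinates $x,y$ on which $E$ acts by changes of
sign. There $\Gamma$ has an equation of the form $\prod_{g\in E}g^*\gamma$. The bundle $\OOO(\Xi)$
is the square of a bundle that is linearized for $\PSL_2(\bF_7)$ or $3.\Alt_6$. So $E$ acts
trivially on its fibre, and $\Xi$ has an $E$-invariant local equation. It follows that the leading
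monomial of $f$ in $\hat\KK=\CC((x))((y))$ is a fourth power. Thus $f$ has an $E$-invariant square
root in $\hat\KK$.

Then $q$ has an isotropic line over $\hat\KK$ that is invariant under $Q_8$, the preimage of $E$.
The group $Q_8$ acts on it by a cocycle with values in $\hat\KK^*$. These values have valuation
zero, since the value group is torsion free. Their leading coefficients form a character of $Q_8$
that is non-trivial on $z$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:rigid}
Every birational map from $X_q$ to a Mori fibre space, equivariant or not, takes $X_q\to S$ to the
given fibration. In particular, $X_q$ is not rational. The actions on $X_q$ and $X_{q'}$ are
equivalent if and only if $q$ and $q'$ are isometric.
\end{proposition}

\begin{proof}
The conic bundle has a standard model over a blow-up $\sigma\colon S'\to S$. Its discriminant curve
$\Delta'$ contains the strict transform of $\Delta$. By Sarkisov's theorem \cite{Sar80,Sar82} (see
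also \cite[\S4]{Cor}), the first assertion holds if $|4K_{S'}+\Delta'|\ne\varnothing$. We have
\[
4K_{S'}+\Delta'\ge\sigma^*(4K_S+\Delta)+\sum(4-m_i)E_i,
\]
where the $E_i$ are the total exceptional curves. If $m_i\ge5$, then \eqref{eq:mult} gives
$\frac45m_i^2\le\frac37(c+1)^2$, so $m_i\le\frac34(c+1)$. Hence
\[
\frac{(m_i-3)(m_i-4)}{m_i(m_i-1)}\le\frac{(c-3)(c-4)}{(c+1)c}.
\]
By \eqref{eq:mult} again, the multiplicities $m_i-4$ impose at most $\frac e2(c-3)(c-4)$ conditions.
Since $c\ge4$, we have $h^0(4K_S+\Delta)=1+\frac e2(c-3)(c-4)$. So the system is non-empty.

An equivalence between $X_q$ and $X_{q'}$ therefore induces an equivalence of the bases. By
\ref{ss:surfaces}, after composing with an element of $G$, we may assume that the latter is the
identity or the Geiser involution. As $G$ is perfect, the equivalence then commutes with $G$. It
induces a $G$-automorphism of $\KK\oplus\VVV$, which we can scale to be trivial on the coordinate
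$w$. This gives an isometry. The converse is clear.
\end{proof}

\section{\texorpdfstring{$\SL_2(\bF_7)$ and $2.\Alt_6$}{SL(2,7) and 2.A6}}

In this section $p=2$, and $X$ is a $G\QQ$-Fano threefold with a faithful action that is not fibred.
By Theorem~\ref{th:BCDP}, $G$ fixes no point of $X$.

\begin{lemma}\label{lem:alpha}
If $\Delta\equiv-K_X$ is an effective invariant $\QQ$-divisor, then $(X,\Delta)$ is lc. In particular,
a non-zero effective invariant Weil divisor $D\equiv-cK_X$ has $c\ge1$.
\end{lemma}

\begin{proof}
Otherwise $(X,\mu\Delta)$ is strictly lc for some $\mu<1$. By the connectedness principle and
subadjunction \cite{Kaw97,Kaw98}, this pair has a unique minimal lc center, which is of Fano type.
The center is invariant, so it is neither a point nor a rational curve. It is therefore a rational
surface, fixed pointwise by $z$. Its conormal sheaf gives a twisted semilinear representation of
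dimension one, contrary to Lemma~\ref{lem:module}.
\end{proof}

This applies to every $G\QQ$-Fano threefold equivalent to $X$. So case (i) of Lemma~\ref{lem:Alexeev}
does not occur for $X$.

\begin{proposition}\label{prop:nonvan2}
The element $z$ acts non-trivially on $H^0(X,-K_X)$.
\end{proposition}

\begin{proof}
Suppose the contrary. Then $X$ is not Gorenstein, by Theorem~\ref{th:BCDP}. Put $h=h^0(-K_X)$, and let
$D$ be the divisorial part of the fixed locus of $z$.

\par\medskip\noindent{\bf Case $D=0$.}
By Lemma~\ref{lem:local} and \eqref{eq:c2}, the non-Gorenstein points are either eight half-points, or
six or seven points of type $\frac13(1,1,2)$. By \eqref{eq:h0}, $h\ge2$ in the first case and $h\ge1$ in
the second. Near such a point, write anticanonical sections as
$\varphi\,\partial_1\wedge\partial_2\wedge\partial_3$.

If $h\ge2$, then $(X,|-K_X|)$ is canonical by Lemma~\ref{lem:Alexeev}. Consider the blow-up with weights
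$\frac12(1,1,1)$ or $\frac13(1,1,2)$. It shows that some $\varphi$ has a linear term, which in the second
case involves only $x_1,x_2$. By Lemma~\ref{lem:local}, $z$ multiplies the corresponding term of the
section by $-1$, a contradiction.

If $h=1$, the unique $\varphi$ has $\mumu_3$-weight one, and it is semi-invariant for a binary octahedral
or icosahedral action on $x_1,x_2$. Binary semi-invariants have degree at least $6$, so
$\varphi\in(x_3^2)+(x_1,x_2)^6$. The weights $(1,1,3)$ show that this divisor is not lc, contrary to
Lemma~\ref{lem:alpha}.

\par\medskip\noindent{\bf Case $D\ne0$, $h>0$.}
An invariant section of $-K_X$ vanishes on $D$. So $D\sim-K_X$ by Lemma~\ref{lem:alpha}. The surface $D$ is
connected, Cohen--Macaulay and smooth in codimension one, hence normal. We have $\omega_D\simeq\OOO_D$ and
$H^1(\OOO_D)=0$.

A normal projective surface with trivial dualizing sheaf has at most two non-rational singularities
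\cite{Ume}. They would be fixed by $G$. So $D$ is a K3 surface with Du Val singularities, and it is smooth
by Theorem~\ref{th:BCDP}. But $D$ passes through a non-Gorenstein point $P$, where the index one cover
induces a non-trivial connected \'etale cover of the punctured germ of $D$. So $D$ is singular at $P$, a
contradiction.

\par\medskip\noindent{\bf Case $D\ne0$, $h=0$.}
By Lemma~\ref{lem:local}, \eqref{eq:c2} and \eqref{eq:h0}, the basket consists of $N\in\{14,15\}$
half-points, and $2v=N-12$. Write $D\equiv-cK_X$. Since $2D^3=c^3(N-12)$ is an integer, so is $c$. Put
$\epsilon=1$ if there is an orbit of eight half-points, and $\epsilon=0$ otherwise.

Let $C$ be the union of the curve components of the fixed locus. It meets $D$ only at the points of
Lemma~\ref{lem:local}(iv). On the index one cover, $D$ is given by $x_3=0$ and $C$ by $x_1=x_2=0$. So the
local intersection number on $X$ is half the number of basket points. Thus $D\cdot C=(N-8\epsilon)/2$. Now
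\eqref{eq:Lef} gives
\[
1=f(1)-f(-1)=-\frac{K_X^2D}2-\frac{K_X\cdot C}2-4\epsilon
=-\frac{cv}2+\frac{N-8\epsilon}{4c}-4\epsilon.
\]
Hence $\epsilon=0$ and $N=4c+c^2(N-12)$. This fails for $c=1$, and for $c\ge2$ the right hand side is at
least $16$.
\end{proof}

\begin{corollary}\label{cor:2}
We have $G=\SL_2(\bF_7)$, and $X$ is equivalent to $X_4$ or $X_6$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:Theta}. We get a Mori fibre space $Y$ with $-K_Y\sim_\QQ\Theta_s\ge\frac12B$ and
$B\sim2L$. It is not a del Pezzo fibration, since the restriction of $L$ to a general fibre would contradict
Lemma~\ref{lem:module}.

Suppose that $Y$ is a conic bundle with general fibre $\ell$. Then $0\le L\cdot\ell\le2$. If $L\cdot\ell=1$,
the action on $X$ is fibred. Otherwise $L$ or $L+K_Y$ is trivial on the generic fibre, and its sections there
contradict Lemma~\ref{lem:module}.

So $Y$ is as in Proposition~\ref{prop:quot2}, and $L$ is an odd multiple of $\OOO(1)$. If $Y=\PP^3$, then $B$
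has degree $2$ or $6$. Hence $G=\SL_2(\bF_7)$ and $B=\{\psi_6=0\}$, which gives $X_6$. On the double solid $B$
is the unique invariant member $\{w=0\}$ of $|\OOO(2)|$, which gives $X_4$.
\end{proof}

\section{\texorpdfstring{$3.\Alt_6$}{3.A6}}

In this section $G=3.\Alt_6$ acts faithfully on a rationally connected threefold $X$.

\begin{proposition}\label{prop:elliptic}
Suppose that there is an equivariant dominant map $X\dashrightarrow\PP^2$ whose generic fibre $C$ is a curve of
genus one on which $z$ has fixed points. Then $X$ is equivalent to $Z_1$, $Z_3$ or some $Z_{4,\lambda}$.
\end{proposition}

\begin{proof}
The Jacobian of $C$ has $j=0$. So it is given by $w^2=t^3+F$, where $F$ is a ternary form of degree divisible by
$6$ without sixth power factors. This form is unique up to a constant, hence invariant. Put
\[
\Delta=\tfrac16\dv(F)+\sum(1-1/n_j)\Gamma_j,
\]
where $\Gamma_j$ are the curves over which the minimal model of $C$ has a multiple fibre, of multiplicity $n_j$.
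By the canonical bundle formula \cite{Fuj86,FM}, $\kappa(X)=\kappa(S',K_{S'}+\Delta')$ for some blow-up
$S'\to\PP^2$ and some effective $\Delta'$ containing the strict transform of $\Delta$.

If $\deg\Delta\ge3$, then $3\Delta/\deg\Delta$ has multiplicity at most one at every point, by \ref{ss:surfaces}.
This would give $\kappa(X)\ge0$. So $\deg\Delta<3$. Invariant curves have degree at least $6$, so there are no
multiple fibres, and up to a constant
\[
F\in\{1,\ \phi_6,\ \phi_6^2,\ \phi_{12}+\lambda\phi_6^2\}.
\]

The fixed locus $R$ of $z$ on $C$ is a scheme of length three over $\KK=\CC(\PP^2)$. It is a torsor under the
subgroup $\{O,(0,\pm\sqrt F)\}$ of the Jacobian, so its discriminant is $F$. Outside the curve $F=0$, the curve
$C$ has good reduction in codimension one, and so $R$ is unramified. The curve $F=0$ is at worst nodal by
\ref{ss:surfaces}. Hence its complement has abelian fundamental group \cite{Del}.

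If $R$ had no $\KK$-point, it would therefore be a cyclic cubic extension, and $F$ would be a square. Then $R$
would be the function field of the surface $u^3=\phi_6$. The lifts of $\Alt_6$ to this surface form the non-split
extension $3.\Alt_6$. This is impossible, because $G/\langle z\rangle$ acts on $R$.

So $R$ has a $\KK$-point. It is $G$-invariant, since $G$ acts trivially on sets with at most three elements. Take
it as the origin of $C$. The automorphisms of the elliptic curve $C$ that lie over $\Alt_6$ form a central
extension of $\Alt_6$ by $\mumu_6$, and $G$ is its commutator subgroup. Thus $F$ determines the action. For $F=1$
the threefold is not rationally connected. The other three cases are realized by the projections of $Z_1$, $Z_3$
and $Z_{4,\lambda}$ to $\PP^2$.
\end{proof}

\begin{lemma}\label{lem:index}
If $X$ is $G\QQ$-Fano, then either $\Cl(X)^G=\ZZ K_X$, or $X$ is equivalent to $\PP^3$ or $Z_1$.
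\end{lemma}

\begin{proof}
By Theorem~\ref{th:BCDP} and Lemma~\ref{lem:local}, we may assume that $X$ has Gorenstein index two. Suppose that
$\Cl(X)^G$ has a non-zero torsion class. By \eqref{eq:torsion}, it defines a Fano double cover whose involution
$\tau$ has exactly eight fixed points, all smooth. Lift $z$ to an element of order three. Then $\tau z$ has the same
eight fixed points, and it acts at each by the scalar $-\omega^{\pm1}$. The holomorphic Lefschetz formula gives
$1=-8$, which is absurd.

So $\Cl(X)^G=\ZZ A$ and $-K_X\sim aA$ with $a>0$ odd. Suppose that $a\ge3$. Then $-K_X\equiv\frac a2H$ with $H$
Cartier and $\frac a2>1$. By \cite{Sano}, a terminal Fano threefold of Gorenstein index two with this property is
$\PP(1,1,1,2)$, a cubic in $\PP(1,1,1,1,2)$, a quartic in $\PP(1,1,1,2,2)$, or a sextic in $\PP(1,1,2,2,3)$.

The group $6.\Alt_6$ acts on the graded ring of $A$, and we choose the variables equivariantly. Since $z$ acts
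non-trivially on $X$, three variables of equal weight span an irreducible representation and the others are
invariant. This excludes the sextic. The cubic and the quartic equations cannot involve these three variables, so
they are reducible, which is absurd. The action on $\PP(1,1,1,2)$ is fibred, and Lemma~\ref{lem:fibred3} applies.
\end{proof}

In the next two statements, $X$ is a $G\QQ$-Fano threefold that is not equivalent to $\PP^3$ or $Z_1$. By
Lemmas~\ref{lem:fibred3} and~\ref{lem:index}, we have $\Cl(X)^G=\ZZ K_X$, and case (i) of Lemma~\ref{lem:Alexeev}
does not occur.

\begin{proposition}\label{prop:nonvan3}
The element $z$ acts non-trivially on $H^0(X,-K_X)$.
\end{proposition}

\begin{proof}
Suppose the contrary, and put $h=h^0(-K_X)$. By Theorem~\ref{th:BCDP}, $X$ has a non-Gorenstein point. There $z$ lifts
to a scalar of order three. So an invariant anticanonical section vanishes on $X^\sharp$ to order at least $3$ if
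$X^\sharp$ is smooth, and at least $2$ if it is a node. Hence $(X,|-K_X|)$ cannot be canonical, and $h\le1$ by
Lemma~\ref{lem:Alexeev}.

Write $N=N'+12\epsilon$, where $N'$ is the number of half-points of $X$, and $\epsilon\in\{0,1\}$ counts the orbits of
six points covered by nodes. Replacing $z$ by $z^{-1}$, we may assume that it lifts to the scalar $\omega$ at these six
points. In \eqref{eq:Lef}, a half-point contributes $-\frac12(-1)^m$, and each of the six points contributes
$\frac12(-1)^m\omega^{m+2}$. By \ref{ss:RR},
\[
4v=2N-24+8h>0,\qquad w:=h^0(-2K_X)=N-10+5h\ge3,\qquad N\le15.
\]

Suppose that $z$ fixes a non-zero divisor $D\sim-cK_X$. The non-Gorenstein points are isolated fixed points. So $c$ is
even, and by \ref{ss:Lef} the fixed locus has no curve components, because $D$ is ample. Invariant anticanonical sections
vanish on $D$, so $h=0$. Then \eqref{eq:Lef} gives
\[
0=f(1)-f(-2)=-\tfrac12c^2v+N'-6\epsilon.
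\]
Hence $\epsilon=0$ and $c^2=4N/(N-12)\in\{52,28,20\}$, which is impossible. So $z$ fixes no divisor.

Let $d_0$, $d_1$, $d_2$ be the total anticanonical degrees of the fixed curves with conormal eigenvalues
$(\omega,\omega^2)$, $(\omega,\omega)$, $(\omega^2,\omega^2)$; call these curves of type $0$, $1$, $2$. Let
$W_j\subset H^0(X,-2K_X)$ be the eigenspace with eigenvalue $\omega^j$, and put $w_j=\dim W_j$. The numbers $w_1$ and
$w_2$ are divisible by $3$. Computing $f(1)-f(-2)$ and $f(2)-f(-1)$ by \eqref{eq:Lef}, we get
\begin{align*}
2h&=d_0-d_1-d_2+N'-6\epsilon,\\
1+w_0+w_1\omega+w_2\omega^2&=d_0-d_1\omega-d_2\omega^2-N'+6\epsilon\omega.
\end{align*}
Put $t=N'-3+h$. The solution is
\[
d_0=w_0+4-h,\qquad d_1=t+6\epsilon-w_1,\qquad d_2=t-w_2.
\]

Since $\Cl(X)^G=\ZZ K_X$ and $h\le1$, the system $|W_j|$ is mobile whenever $w_j\ge2$. Comparing eigenvalues, we see that
$W_0$ vanishes on the curves of types $1$ and $2$. For $j\ne0$, the space $W_j$ vanishes on the curves of type $0$, and to
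order at least two on those of type $j$. Intersecting two general members, we obtain
\begin{equation}\label{eq:base}
d_1+d_2\le4v\ \text{ if }w_0\ge2,\qquad d_0+4d_j\le4v\ \text{ if }j\ne0,\ w_j>0.
\end{equation}
The first inequality is strict if $w_0\ge4$. Indeed, otherwise two general members meet only in the base locus. Then
$|W_0|$ is composed with a pencil, and $-2K_X$ is divisible in $\Cl(X)^G$ by an integer that is at least $3$.

\par\medskip\noindent{\bf Case $\epsilon=0$.}
For $j\ne0$ we have $d_j\ge t-w=7-4h$. So $d_0+4d_j\ge32-17h>6+8h\ge4v$, and $w_j=0$ by \eqref{eq:base}. Then $w_0\ge3$ and
$d_1+d_2=2N-6+2h>4v$, contrary to \eqref{eq:base}.

\par\medskip\noindent{\bf Case $\epsilon=1$, $h=0$.}
Since $t\ge0$, we have $N'=3$, $t=0$, $w_2=0$, $w=5$ and $4v=6$. Either $w_1=3$ and $d_1=3$, or $w_0=5$ and $d_1=6$. Both
possibilities have just been excluded.

\par\medskip\noindent{\bf Case $\epsilon=1$, $h=1$.}
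Since $t\ge0$, we have $N'\in\{2,3\}$. So there are two $G$-fixed half-points. The unique divisor $M\in|-K_X|$ is reduced. At
these points its equation is an odd invariant, so it vanishes to order at least $45$. Hence the subscheme $\Sigma$ defined by
the multiplier ideal of $(X,\frac12M)$ contains both points, and $\dim\Sigma\le1$.

By Nadel vanishing \cite[Theorem~9.4.17]{Laz}, $\Sigma$ is connected and $H^1(\OOO_\Sigma)=0$. So $\Sigma_{\mathrm{red}}$ is a
connected curve of arithmetic genus zero, and its branches at any point have linearly independent tangents. A half-point has
embedding dimension $6$. The branches through it therefore give an $\Alt_6$-invariant set of at most six points in the
exceptional plane. This contradicts \ref{ss:surfaces}.
\end{proof}

\begin{corollary}\label{cor:3}
The threefold $X$ is equivalent to $Z_2$, $Z_3$ or some $Z_{4,\lambda}$.
\end{corollary}

\begin{proof}
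Let $W\subset H^0(X,-K_X)$ be a non-zero twisted subrepresentation. Take the model $\hat X$ of Lemma~\ref{lem:Alexeev}(ii), and
apply Lemma~\ref{lem:Theta} to it. By Proposition~\ref{prop:quot3}, the resulting $Y$ is a del Pezzo fibration or a conic bundle.
Note that a cyclic triple cover of $\PP^1$ with $b\ge2$ branch points has genus $b-2$. So by Lemma~\ref{lem:fibred3} and
Proposition~\ref{prop:elliptic}, we are done if we find an equivariant map to $\PP^2$ whose fibres are such covers with $b\le3$.

Suppose that $Y$ is a del Pezzo fibration. Its generic fibre is $\PP^2$, so $Y$ is $\Alt_6$-birational to $\PP^2\times\PP^1$. Since
$\Theta_s\ge\frac13B$, the branch curve in a general fibre has degree at most $9$. It is not empty, since otherwise $z$ would act
non-trivially on a curve dominated by $X$. So it is the invariant sextic.

Thus $X$ is birational to $(S'\times C)/\mumu_3$, where $S'$ is the surface $u^3=\phi_6$ and $C$ is a cyclic triple cover of $\PP^1$.
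The surface $S'$ has a holomorphic $2$-form with a non-trivial character. In particular, $C$ is connected. If $b\ge4$, then both
non-trivial characters occur in $H^0(C,K_C)$ by the Chevalley--Weil formula, and $X$ has a holomorphic $3$-form. So $b\le3$.

Now let $Y$ be a conic bundle with general fibre $\ell$, and let $C\subset\hat X$ be the preimage of $\ell$. The base is
$\Alt_6$-birational to $\PP^2$. The cover $C\to\ell$ is ramified, since $G$ acts faithfully on no rational surface. So we may assume
that $b\ge4$. The fractional part of $\Theta_s|_\ell$ has integral degree greater than one, while $\Theta_s\cdot\ell=2$. So
$\Theta_s|_\ell$ does not depend on $s$, and the map given by $|W|$ contracts $C$. The image of this map is a surface, because $G$ acts
non-trivially on it. Hence two general members $M_1,M_2\in|W|$ intersect in a reduced union of general curves $C$.

Let $\Sigma$ be the set of base points of $|W|$ that lie on a general $C$. If $\Sigma$ were empty, then $C$ would be a smooth fibre with
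$K_{\hat X}\cdot C=0$, so of genus one. Thus $1\le|\Sigma|\le-K_{\hat X}\cdot C\le6$. The stabilizer of $P\in\Sigma$ then contains
$\Alt_5$, and it acts irreducibly on the tangent space. So the linear terms of the sections in $W$ span the cotangent space at $P$, and
$M_1\cap M_2$ is smooth at $P$. All its components pass through $P$, so it is a single curve $C$. Therefore
\[
0<(-K_{\hat X})^3=-K_{\hat X}\cdot C\le6.
\]
As $-K_{\hat X}$ is nef, the anticanonical model of $\hat X$ is a canonical Gorenstein Fano threefold of degree at most $6$. It is not an
intersection of quadrics, so it is $Z_2$ by Theorem~\ref{th:BCDP}.
\end{proof}

\begin{lemma}\label{lem:Z4}
Every $Z=Z_{4,\lambda}$ is a birationally superrigid terminal Fano threefold.
\end{lemma}

\begin{proof}
We use the standard exclusion arguments; compare \cite{CP,KOPP}. By \ref{ss:surfaces}, the singularities of $Z$ are one half-point $P$ and
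possibly some points $xy=w^2-t^3$, which are factorial of type $cA_1$. So $Z$ is terminal and $\QQ$-factorial. It has Picard rank one, and
$(-K_Z)^3=\frac12$. Let $\MMM\equiv-nK_Z$ be a mobile system with general members $M_1,M_2$. We must show that $(Z,\frac1n\MMM)$ is canonical.

After the blow-up of $P$, the fibres of the projection to $\PP^2$ meet the exceptional divisor $E$ once. They have degree $\frac12$, so $\MMM$
has multiplicity at most $n/2$ along $E$. By \cite{Kaw96}, the pair is canonical near $P$. A curve that avoids $P$ has degree at least one, so
it is not a non-canonical center, because $-K_Z\cdot M_1\cdot M_2=n^2/2$.

Finally, $|-4K_Z|$ defines a finite morphism. So $M_1\cdot M_2$ has multiplicity at most $2n^2$ at every point other than $P$. At a non-canonical
center this multiplicity exceeds $4n^2$ for a smooth point \cite{Cor}, and $2n^2$ for a $cA_1$ point \cite[Theorem~1.2]{KOPP}.
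\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $\SL_2(\bF_7)$ and $2.\Alt_6$, the list is complete by Lemma~\ref{lem:module} and Corollary~\ref{cor:2}. For $3.\Alt_6$, it is complete by
Lemma~\ref{lem:fibred3} and Corollary~\ref{cor:3}. By Theorem~\ref{th:known}, only $6.\Alt_6$ remains. If it acted, one of the threefolds of
Example~\ref{ex:3A6} would be a quotient model for its central involution. Each has a point fixed by the whole group, contrary to
Lemma~\ref{lem:fixed}.

The conic bundles are treated in Proposition~\ref{prop:rigid}. The threefolds $X_4$, $X_6$, $Z_2$ are birationally superrigid \cite{IM,Isk}, as is
$Z_{4,\lambda}$. The quasi-smooth hypersurface $Z_3$ is birationally rigid \cite{CP}, and the smooth threefold $Z_1$ is not rational \cite{Gri}. So
only $\PP^3$ is rational. For a given group, the Fano threefolds in the list are distinguished by their degrees, apart from the $Z_{4,\lambda}$. An
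equivalence between $Z_{4,\lambda}$ and $Z_{4,\lambda'}$ is biregular. It induces an automorphism of $\PP^2$ that normalizes $\Alt_6$ and matches the
two curves of degree $12$. This automorphism lies in $\Alt_6$, so $\lambda=\lambda'$.
\end{proof}

\section{Non-closed fields}\label{sec:fields}

We now prove Theorem~\ref{th:fields}. An action is defined over a finitely generated field. So, to prove that the conditions are necessary, we may
assume that $k\subset\CC$. By Theorems~\ref{th:known} and~\ref{th:main}, only the eleven groups in the table have to be considered.

The irreducible representations of dimensions $9$, $5$, $5$, $4$, $3$ of the groups $\SL_2(\bF_8)$, $\PSL_2(\bF_{11})$, $\PSp_4(\bF_3)$,
$\SL_2(\bF_7)$, $3.\Alt_6$ have the character fields shown in the table. Each is defined over its character field, because some group element has the
eigenvalue $1$ with multiplicity one.

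We also use the following remark. Suppose that the $G$-birational class of $X_\CC$ determines a projective representation of $G$. Then
$\Aut(\CC/k)$ preserves the class of this representation. Its lift to the universal central extension is unique, so the character of the lift takes
values in $k$.

\subsection{Simple groups}
The threefold $\sum x_i=\sum x_i^2=\sum x_i^3=0$ in $\PP^6$ gives an action over $\QQ$ of $\Alt_7$ and of its subgroups $\Alt_5$, $\Alt_6$,
$\PSL_2(\bF_7)$. The Klein cubic and the Burkhardt quartic are the unique invariants of their degrees in the five-dimensional representations, so they
are defined over the required fields. The threefold of genus $7$ with an action of $\SL_2(\bF_8)$ is the unique invariant linear section of that
dimension of the spinor variety of a nine-dimensional orthogonal representation \cite[Example~2.11]{Pro12}. So it is defined over
$\QQ(\zeta_7+\zeta_7^{-1})$.

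Conversely, let $G$ be one of these last three groups. It acts on no rational curve or surface, so the MMP over $k$ gives a terminal Fano threefold $X$.

For $\PSp_4(\bF_3)$ and $\PSL_2(\bF_{11})$, it follows from \cite[Theorem~1.5]{Pro12} and \cite[Theorem~4.3]{BCDP} that $X_\CC$ is $\PP^3$, the Burkhardt
quartic, the Klein cubic, or a smooth prime Fano threefold of genus $8$. The last one is canonically embedded in $\operatorname{Gr}(2,6)$. Thus $X_\CC$
determines a faithful projective representation of dimension $4$, $5$, $5$ or $6$, whose class is Galois invariant. Its character field is
$\QQ(\sqrt{-3})$ in the first two cases and $\QQ(\sqrt{-11})$ in the others.

For $\SL_2(\bF_8)$, the stabilizer of a non-Gorenstein point would contain $\mumu_2^3\rtimes\mumu_7$ by \eqref{eq:c2}. As in Lemma~\ref{lem:local}, all seven
non-trivial characters of $\mumu_2^3$ would occur in $T^\sharp$. So $X$ is Gorenstein and $H^0(X,-K_X)\ne0$. The MMP over $\CC$ ends with the threefold of genus
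$7$ \cite[Theorem~1.5]{Pro12}. It embeds $H^0(X_\CC,-K)$ into the anticanonical space of that threefold, which is irreducible of dimension $9$. So this
representation is defined over $k$.

\subsection{The groups \texorpdfstring{$\SL_2(\bF_7)$ and $3.\Alt_6$}{SL(2,7) and 3.A6}}
The actions on $X_4$ and on $\PP^3$ show that the conditions are sufficient.

By superrigidity and Proposition~\ref{prop:rigid}, an action of $\SL_2(\bF_7)$ determines either a four-dimensional representation, or the base $S$ and with it a
three-dimensional one. Both have character field $\QQ(\sqrt{-7})$.

For $3.\Alt_6$, blow up all $G$-fixed points of a threefold of Example~\ref{ex:3A6}. The result has no $G$-fixed points, hence no invariant rational curves. So a
$G$-birational map between two such models contracts no invariant rational surface. An invariant rational surface is fixed pointwise by $z$. It is therefore an
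exceptional plane or the plane $t=0$ in $\PP^3$, since the other fixed surfaces are K3 surfaces or of general type. All these planes carry the action on
$(x_1:x_2:x_3)$. By \ref{ss:surfaces}, this projective representation is thus a $G$-birational invariant. Hence $\sqrt{-3},\sqrt5\in k$.

\subsection{The group \texorpdfstring{$2.\Alt_6$}{2.A6}}
Suppose that $\sqrt{-3},\sqrt5,\sqrt2\in k$. Then $\Alt_6$ acts on $\PP^2_k$. The Sylow subgroup $Q_{16}$ has a twisted two-dimensional representation over $k$, which
induces one of $G$ of dimension $90$. Twice a four-dimensional character of $G$ is realized over $\QQ$. Since $\gcd(90,8)=2$, the proof of Lemma~\ref{lem:module} works
over $k$, and it gives a conic bundle $X_q$.

Conversely, let $G$ act on $X$ over $k$. By Theorem~\ref{th:main} and Proposition~\ref{prop:rigid}, $X_{\bar k}$ has a unique structure of a conic bundle up to
birational equivalence. The corresponding subfield of $\bar k(X)$ is Galois invariant, so the fibration descends to $k$. Running the MMP on the base, we may assume that
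it is a form $S$ of $\PP^2$. Hence $\sqrt{-3},\sqrt5\in k$.

The twisted part of the anticanonical space of the generic fibre extends to a twisted vector bundle of rank two on $S$. The group $Q_{16}$ fixes a unique point of
$S_{\bar k}$, which is therefore rational. The fibre at this point is a faithful two-dimensional representation of $Q_{16}$ over $k$. An element of order $8$ has trace
$\pm\sqrt2$ on it.

\subsection{The group \texorpdfstring{$2.\Alt_5$}{2.A5}}
From now on $G=2.\Alt_5$ and $k'=k(\sqrt5)$. Let $\HH$ be the quaternion algebra $(-1,-1)$. It splits over a field if and only if $-1$ is a sum of two squares there.

The group $G$ consists of quaternions of norm one over $\QQ(\sqrt5)$. So if $\sqrt5\in k$, it acts faithfully on the quadric $x_1^2+\dots+x_4^2=1$. Suppose that
$\sqrt5\notin k$ and $\HH$ splits over $k'$. Then $G$ has a two-dimensional representation $V$ over $k'$. Let $S$ be the Weil restriction of $\PP(V)$ to $k$. The direct
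image of $\OOO(1,0)$ under $S_{k'}\to S$ is a twisted bundle of rank two. A general invariant quadratic form on its generic fibre gives an action as in
Example~\ref{ex:conic}.

It remains to show that there is no action if
\begin{equation}\label{eq:assume}
\sqrt5\notin k\quad\text{and}\quad\HH\text{ does not split over }k'.
\end{equation}
All representations of $\Alt_5$ are defined over $\QQ(\sqrt5)$, and each twisted irreducible representation occurs with multiplicity one in the tensor product of one of them
with a two-dimensional one. So all of them have Schur algebra $\HH$ over $\QQ(\sqrt5)$. Under \eqref{eq:assume}, the twisted irreducible representations therefore have
dimensions $4,4,8,12$ over $k'$, and $8,8,12$ over $k$.

\begin{lemma}\label{lem:A5surf}
Let $\sqrt5\notin k$, and let $\Alt_5$ act faithfully on a geometrically rational surface $S$ over $k$. Then $k(S)$ has no twisted semilinear representation of dimension one.
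Under \eqref{eq:assume}, it has none of dimension two.
\end{lemma}

\begin{proof}
Such a representation extends to a twisted vector bundle $\EEE$ on any smooth projective model. The group $\Alt_5$ acts faithfully on a conic, or on a form of $\PP^2$, only over
fields containing $\sqrt5$. So we may take $S$ to be a del Pezzo surface, and by \cite{DI} it has degree $3$ or $5$, or it is a form of $\PP^1\times\PP^1$.

In degrees $3$ and $5$ the topological Euler characteristic is odd. So $\mumu_2^2$ has an odd number of geometric fixed points, and it fixes a point over an extension of odd
degree. The fibre of $\EEE$ there is a twisted representation of $Q_8$. Its dimension is not one. If it is two, then $\HH$ splits over this extension, and hence over $k$.

In the last case, an element of the Galois group that moves $\sqrt5$ exchanges the two non-trivial actions of $\Alt_5$ on $\PP^1$. So the two factors carry these two actions, and
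they are conjugate conics over $k'$. Both are isomorphic to the conic of $\HH$. A Galois invariant class has the form $\OOO(a,a)$, which is not twisted. So $\EEE$ does not have rank
one. If it has rank two, then $c_1(\EEE)=(a,a)$, and Riemann--Roch gives
\[
\chi(\EEE)-\chi(\EEE(1,-1))=2.
\]
The bundle $\OOO(1,-1)$ is defined over $k'$ and is not twisted. So both terms are dimensions of virtual twisted representations over $k'$. Under \eqref{eq:assume} they are divisible
by $4$, a contradiction.
\end{proof}

\begin{proposition}
Under \eqref{eq:assume}, the group $2.\Alt_5$ acts faithfully on no rationally connected threefold over $k$.
\end{proposition}

\begin{proof}
Suppose that it does. Let $Y$ be any quotient model that is an $\Alt_5$-Mori fibre space over $k$. We use \ref{ss:twisted} for sheaves defined over $k$.

If $Y$ is a del Pezzo fibration, then $\Alt_5$ acts trivially on the base. The restriction of $L$ to the generic fibre contradicts Lemma~\ref{lem:A5surf} over the function field of the
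base. If $Y$ is a conic bundle, then $\Alt_5$ acts faithfully on the base. Some $L+mK_Y$ has degree $0$ or $1$ on the generic fibre, and its sections contradict the same lemma. So $Y$ is
Fano and $\Lambda(Y)$ has rank one.

By Lemma~\ref{lem:fixed} and \eqref{eq:c2}, the non-Gorenstein points of $Y_{\bar k}$ form orbits of lengths $6$, $10$ or $12$. So $\Lambda(Y)$ has no $2$-torsion by \eqref{eq:torsion}.
Let $A$ be an ample generator modulo torsion. Then $A$ is twisted, and $-K_Y\equiv aA$ with $a$ even. The class $K_Y$ is divisible by two in $\Lambda(Y)$, so all points have odd index.
By \eqref{eq:c2}, either $Y$ is Gorenstein, or it has exactly six non-Gorenstein points, of type $\frac13(1,1,2)$.

We have $\chi(-A)=0$. By \eqref{eq:RR}, this gives
\[
\tfrac1{12}(a-1)(a-2)A^3\le1,\qquad h^0(A)\in\{\tfrac a2A^3,\ \tfrac a2A^3+2\}.
\]
Thus $H^0(Y,A)$ is a non-zero twisted representation over $k$. So $h^0(A)\ge8$ and $aA^3\ge12$. Then $(a-1)(a-2)\le a$, so $a=2$. We may choose $A$ with $-K_Y\sim2A$.

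Suppose that $Y$ is not Gorenstein. Let $W\subset H^0(Y,-K_Y)$ be the image of $S^2H^0(Y,A)$. At a point of index three, sections of $A$ have order at least $\frac23$ for the weights
$\frac13(1,1,2)$, while the discrepancy is $\frac13$. So $(Y,|W|)$ is not canonical. Lemma~\ref{lem:Alexeev} gives another Mori fibre space $Y'$ with $-K_{Y'}\sim2M+\Delta$, where $M$
and $\Delta$ are non-zero effective classes in $\Lambda(Y')$. But we have shown that $Y'$ is Fano with $a=2$, a contradiction.

So $Y$ is a del Pezzo threefold, and $h^0(A)=A^3+2\le10$. Hence $h^0(A)=8$ and $A^3=6$. By \cite{Fuj90,Pro13}, $Y_{\bar k}$ is a divisor of bidegree $(1,1)$ in $\PP^2\times\PP^2$, or it
is $(\PP^1)^3$. The group $\Alt_5$ preserves the factors. In the first case $A$ is not twisted, because every action of $\Alt_5$ on $\PP^2$ is linear. In the second case, Galois
conjugation shows that the two non-trivial actions occur on equally many factors. So $z$ acts trivially on $A=\OOO(1,1,1)$, again a contradiction.
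\end{proof}

This completes the proof of Theorem~\ref{th:fields}.

\end{document}
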